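\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\uu}{\underline{u}}

\begin{document}

\title[A short proof of lower transport bounds]{A short proof of lower transport bounds for one-dimensional continuum Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik, Lenz, and Stolz that power-law bounds on transfer matrices force compactly supported states to spread. The proof pairs the resolvent with a truncated solution at complex energy. It treats the half line and the whole line together and needs only local integrability of the potential. The same inequality gives the almost sure bound for the Bernoulli-Anderson model without large deviation estimates, and it applies to initial states that are orthogonal to the solutions at the critical energy.
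\end{abstract}

\maketitle

\section{Introduction}

Let $V:\R\to\R$ be locally integrable and consider the differential expression
$$
\tau\varphi=-\varphi''+V\varphi .
$$
We write $H$ for a selfadjoint realization of $\tau$ on $\R$, and $H_D$ for one on $[0,\infty)$ with a Dirichlet condition at the origin. Both are unique if
\begin{equation}\label{unif}
\sup_{x\in\R}\int_x^{x+1}|V(t)|\,dt<\infty ,
\end{equation}
which is the standing assumption of \cite{DLS}. It will not be needed here.

For $p>0$, the spreading of a state $f$ is measured by
$$
M_f(T,p):=\frac2T\int_0^\infty e^{-2t/T}\left\||X|^{p/2}e^{-itH}f\right\|^2dt\in[0,\infty],
$$
where $X$ is multiplication by $x$, and by the exponent
$$
\beta_f^-(p):=\liminf_{T\to\infty}\frac{\log M_f(T,p)}{\log T}.
$$
The corresponding quantities for $H_D$ are $M_{f,D}(T,p)$ and $\beta^-_{f,D}(p)$.

Damanik and Tcheremchantsev \cite{DT} showed that, for discrete operators and a state supported at one site, slow growth of the transfer matrices at even a single energy gives a lower bound on the moments. Damanik, Lenz, and Stolz \cite[Theorems~1 and~2]{DLS} proved such a bound in the continuum, for all compactly supported states that are not orthogonal to the solutions at that energy. Our purpose is to give a simpler proof of their result. The whole proof is in Section~\ref{s2}.

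It rests on the following observation. Let $u_z$ solve $\tau u=zu$ for a non-real $z$, and let $\chi$ be a smooth cutoff that equals one on a long interval containing the support of $f$. Then
\begin{equation}\label{key}
\langle u_z,f\rangle=\left\langle -2\chi'u_z'-\chi''u_z,\;(H-\overline z)^{-1}f\right\rangle .
\end{equation}
The left side is continuous in $z$, also across the real axis. The right side involves $(H-\overline z)^{-1}f$ only far from the origin. So an upper bound on $u_z$ is a lower bound on the tail of $(H-\overline z)^{-1}f$, and Plancherel's theorem turns this into transport.

The later sections contain consequences of \eqref{key}. In Section~\ref{s3} we recover the principal application in \cite{DLS}, the almost sure bound $\beta_f^-(p)\ge p-1/2$ for Bernoulli-Anderson models with a critical energy. The large deviation estimate of \cite{JSBS} is not needed, nor is the restriction on the rotation angles that comes with it. In Section~\ref{s4} we treat states that violate the non-orthogonality condition, which answers a question in \cite[Section~7.2]{DLS}.

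Let us finally place the argument among the earlier ones. The proof in \cite{DLS} follows the scheme of \cite{DT,DST}. It first shows that the Cauchy data of $(H-z)^{-1}f$ at the edge of the support of $f$ stay away from zero. This is a limiting argument for the inhomogeneous equation, carried out once for each geometry \cite[Lemmas~2.6 and~2.7]{DLS}. The data are then propagated outwards by transfer matrices. Finally the derivative is removed by a local estimate that depends on \eqref{unif} \cite[Lemma~2.4]{DLS}. Identity \eqref{key} replaces all three steps. We keep the other two ingredients of that scheme, Plancherel's theorem and perturbation in the energy \cite{DT,Sim}. The latter is needed only in a range where the error term can be absorbed at once. Gerbuz's treatment of the discrete case \cite{Ge} uses Green's formula at the edge of the support, but retains the limiting argument and the propagation. The method of Germinet, Kiselev, and Tcheremchantsev \cite{GKT}, recently extended in \cite{OC}, passes through spectral measures of truncated operators and gives weaker exponents at isolated critical energies; see \cite[Section~1]{DLS}.

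Truncating a solution is a classical device, going back at least to Shnol \cite{Sh}. Its closest use for transport that we know of is by Hislop, Kirsch, and Krishna \cite{HKK1,HKK2}, who derive dynamical delocalization from resolvent identities and growth conditions on generalized eigenfunctions. In \cite[Section~3]{HKK2} the resolvent at $E+i\varepsilon$ is combined with a truncated solution at the real energy $E$. Besides the commutator, this leaves a term proportional to $\varepsilon$ that involves the whole support of the cutoff. That term is absent from \eqref{key} because the solution is taken at the complex energy itself.

\section{The main result}\label{s2}

Let $\Lambda$ be $[0,\infty)$ or $\R$, according to the operator under consideration, and put $\Lambda_L:=\Lambda\cap[-L,L]$. We write $\uu=(u,u')^t$. The transfer matrix $M(x,y,z)$ sends $\uu(y)$ to $\uu(x)$ for all solutions of $\tau u=zu$. We set $\langle g,f\rangle:=\int_\Lambda g\overline f$ whenever the integral exists, and
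$$
P(\alpha,C,N):=\{E\in\R:\|M(x,y,E)\|\le CN^\alpha\text{ for all }x,y\in\Lambda_N\}.
$$

The hypothesis is the same in both geometries. We are given $E_0\in\R$, $C>0$, $\alpha\ge0$ and, for all large $N$, sets $A(N)$ with
\begin{equation}\label{hyp}
E_0\in A(N)\subset P(\alpha,C,N),\qquad \lim_{N\to\infty}\operatorname{diam}A(N)=0 .
\end{equation}
By $B(T)$ we denote the $1/T$ neighborhood of $A(T^{\frac1{1+\alpha}})$, and by $|B(T)|$ its Lebesgue measure. The next two statements are \cite[Theorems~1 and~2]{DLS}, without assumption \eqref{unif}.

\begin{theorem}\label{mainhl}
Assume \eqref{hyp} for $\Lambda=[0,\infty)$, and let $u$ solve $\tau u=E_0u$ with $\uu(0)=(0,1)^t$. If $f\in L^2(0,\infty)$ has compact support and $\langle u,f\rangle\ne0$, then for each $p>0$ there is $\widetilde C>0$ such that
$$
M_{f,D}(T,p)\ge\widetilde C\,|B(T)|\,T^{\frac{p-3\alpha}{1+\alpha}}\quad\text{for all large }T.
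$$
\end{theorem}

\begin{theorem}\label{mainwl}
Assume \eqref{hyp} for $\Lambda=\R$, and let $u$ be any solution of $\tau u=E_0u$. If $f\in L^2(\R)$ has compact support and $\langle u,f\rangle\ne0$, then for each $p>0$ there is $\widetilde C>0$ such that
$$
M_f(T,p)\ge\widetilde C\,|B(T)|\,T^{\frac{p-3\alpha}{1+\alpha}}\quad\text{for all large }T.
$$
\end{theorem}

From now on we drop the subscript $D$. Applications usually go through the following special cases \cite[Corollaries~2.1 and~2.2]{DLS}.

\begin{coro}
In the situation of either theorem, $\beta_f^-(p)\ge\frac{p-1-4\alpha}{1+\alpha}$. If $\alpha=0$ and $A(N)=[E_0-N^{-\theta},E_0+N^{-\theta}]$ with $\theta>0$, then $\beta_f^-(p)\ge p-\theta$.
\end{coro}

\begin{proof}
Use $|B(T)|\ge2/T$ and $|B(T)|\ge2T^{-\theta}$, respectively.
\end{proof}

We prove both theorems together, after two lemmas. Fix a unit vector $\xi\in\C^2$, with $\xi=(0,1)^t$ on the half line, and let $u_z$ be the solution of
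$$
\tau u_z=zu_z,\qquad \uu_z(0)=\xi .
$$
We use two textbook facts (see, e.g., \cite[Chapter~9]{Te}). First, $\uu_z(x)$ is jointly continuous in $(z,x)$ and entire in $z$. Second, a compactly supported function $w$ on $\Lambda$ lies in the domain of $H$ if $w$ and $w'$ are absolutely continuous, $\tau w\in L^2(\Lambda)$, and, on the half line, $w(0)=0$. Put
$$
D_L(z):=\int_{\Lambda_{2L}}\|\uu_z(x)\|^2\,dx .
$$

\begin{lemma}\label{cutoff}
There is an absolute constant $c>0$ such that, for all $T,p>0$, all $L\ge1$, and all $f\in L^2(\Lambda)$ supported in $\Lambda_L$,
$$
M_f(T,p)\ge c\,\frac{L^{p+2}}{T}\int_\R\frac{|\langle u_{E-i/T},f\rangle|^2}{D_L(E-i/T)}\,dE .
$$
\end{lemma}

\begin{proof}
Let $\Pi$ be multiplication by the indicator function of $\{|x|\ge L\}$. Since
$$
(H-E-\tfrac iT)^{-1}f=i\int_0^\infty e^{iEt}e^{-t/T}e^{-itH}f\,dt,
$$
the inequality $|X|^p\ge L^p\Pi$ and Plancherel's theorem give
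\begin{equation}\label{plancherel}
\begin{split}
M_f(T,p)&\ge\frac{2L^p}{T}\int_0^\infty e^{-2t/T}\|\Pi e^{-itH}f\|^2\,dt\\
&=\frac{L^p}{\pi T}\int_\R\|\Pi(H-E-\tfrac iT)^{-1}f\|^2\,dE .
\end{split}
\end{equation}
Fix $h\in C_c^\infty(-2,2)$ with $h=1$ on $[-1,1]$. Let $\chi(x)=h(x/L)$ and $z=E-i/T$. The function
$$
g:=(\tau-z)(\chi u_z)=-2\chi'u_z'-\chi''u_z
$$
satisfies $\Pi g=g$ and $\|g\|^2\le c_1L^{-2}D_L(z)$, where $c_1=4\|h'\|_\infty^2+\|h''\|_\infty^2$. In particular $\chi u_z$ is in the domain of $H$, so that $\chi u_z=(H-z)^{-1}g$. As $\chi=1$ on the support of $f$,
$$
\langle u_z,f\rangle=\langle(H-z)^{-1}g,f\rangle=\langle g,\Pi(H-\overline z)^{-1}f\rangle .
$$
By the Cauchy-Schwarz inequality, the last integrand in \eqref{plancherel} is therefore at least $L^2|\langle u_z,f\rangle|^2/(c_1D_L(z))$.
\end{proof}

\begin{lemma}\label{absorb}
Suppose that $\|M(x,y,E)\|\le K$ for all $x,y\in\Lambda_{2L}$ and that $4KL|z-E|\le1$. Then $D_L(z)\le16LK^2$.
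\end{lemma}

\begin{proof}
By variation of constants,
\begin{equation}\label{voc}
\uu_z(x)=M(x,0,E)\xi+(E-z)\int_0^xM(x,y,E)\,(0,u_z(y))^t\,dy .
\end{equation}
Hence $m:=\max_{\Lambda_{2L}}\|\uu_z\|$ obeys $m\le K+2LK|z-E|\,m\le K+m/2$. Thus $m\le2K$, and $\Lambda_{2L}$ has length at most $4L$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mainhl} and~\ref{mainwl}]
We may assume that $C\ge1$ and $\|\uu(0)\|=1$. Take $\xi=\uu(0)$, so that $u_{E_0}=u$, and set
$$
N=T^{\frac1{1+\alpha}},\qquad K=CN^\alpha,\qquad L=\frac{N}{8C},\qquad\kappa=\tfrac12|\langle u,f\rangle| .
$$
Then $2L\le N$ and $4KL=T/2$. For large $T$ we have $L\ge1$ and $\operatorname{supp}f\subset\Lambda_L$.

If $E\in B(T)$, then $z=E-i/T$ lies within $2/T$ of a point of $A(N)$. Lemma~\ref{absorb}, applied at that point, gives $D_L(z)\le16LK^2$. Moreover, $|z-E_0|\le2/T+\operatorname{diam}A(N)$, which tends to zero. By continuity, $|\langle u_z,f\rangle|\ge\kappa$ for all $E\in B(T)$ once $T$ is large. Lemma~\ref{cutoff} now yields
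$$
M_f(T,p)\ge\frac{c\,\kappa^2L^{p+1}}{16\,TK^2}\,|B(T)|
=\frac{c\,\kappa^2}{16\,C^2(8C)^{p+1}}\,|B(T)|\,T^{\frac{p-3\alpha}{1+\alpha}},
$$
as claimed.
\end{proof}

\section{The Bernoulli-Anderson model: The almost sure bound}\label{s3}

Lemma~\ref{cutoff} involves only an integral of $\|\uu_z\|^2$. For a random potential it is therefore enough to estimate a second moment.

Let $g_0,g_1$ be real integrable functions supported in $[0,1]$. Let $\omega_n$, $n\in\Z$, be i.i.d.\ with values in $\{0,1\}$, both values having positive probability. We consider the whole-line operator with potential
$$
V_\omega(x)=\sum_{n\in\Z}g_{\omega_n}(x-n).
$$
Its transfer matrices are denoted by $M_\omega(x,y,z)$, and $M_j(z)$ is the transfer matrix of $g_j$ from $0$ to $1$. As in \cite{DLS,JSBS}, an energy $E_0$ is \emph{critical} if $M_0(E_0)$ and $M_1(E_0)$ commute and $E_0$ is interior to the spectra of both periodic operators generated by $g_0$ and $g_1$.

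By Floquet theory \cite{Ea}, each $M_j(E_0)$ then has trace in $(-2,2)$ or equals $\pm I$. A real matrix of determinant one that commutes with a rotation other than $\pm I$ is itself a rotation. So in a suitable real basis the $M_j(E_0)$ are rotations $R_j$, by angles $\eta_j$.

\begin{theorem}\label{bernoulli}
Let $E_0$ be critical. For almost every $\omega$ the following holds. If $p>0$, and $f\in L^2(\R)$ has compact support and is not orthogonal to all solutions of $-u''+V_\omega u=E_0u$, then there is $\widetilde C>0$ such that
$$
M_f(T,p)\ge\widetilde C\,T^{p-1/2}(\log T)^{-2}\quad\text{for all large }T.
$$
In particular, $\beta_f^-(p)\ge p-1/2$.
\end{theorem}

The last assertion is the dynamical part of \cite[Theorem~4]{DLS}, where $\eta_0-\eta_1\notin\pi\Z$ is assumed. That theorem also contains a uniform bound on transfer matrices that holds with high probability, which we neither use nor reprove. The following lemma takes its place. Averaging a quadratic form in the transfer matrix is a familiar device from the physics literature on mean resistance, and the correction term $\delta S$ below plays the role of the phase averaging in \cite{JSBS}.

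\begin{lemma}\label{second}
Let $E_0$ be critical and $I_T:=[E_0-T^{-1/2},E_0+T^{-1/2}]$. There is $C_0<\infty$ such that, for all large $T$,
$$
\E\,\|M_\omega(x,0,E-i/T)\|^2\le C_0\qquad(E\in I_T,\ |x|\le2T).
$$
\end{lemma}

\begin{proof}
Write $j=\omega_0$. We first find real symmetric matrices $Q_\delta=Q_0+\delta S$, with $Q_0$ positive definite, such that for real $\delta\to0$
\begin{equation}\label{form}
\E\left[M_j(E_0+\delta)^tQ_\delta M_j(E_0+\delta)\right]=Q_\delta+O(\delta^2).
\end{equation}

\textit{Case 1: $\eta_0,\eta_1$ are not both in $\pi\Z$.} The existence of $Q_\delta$ is unaffected by a real change of basis. So we may write $M_j(E_0+\delta)=R_j(I+\delta A_j)+O(\delta^2)$, where $\operatorname{tr}A_j=0$ because the determinant is constant. With $Q_0=I$, condition \eqref{form} becomes
$$
S-\E[R_j^tSR_j]=\E[A_j+A_j^t].
$$
The right side is symmetric and traceless. Identify such matrices $\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ with $a+ib$. The map $S\mapsto S-\E[R_j^tSR_j]$ is then multiplication by $1-\E\,e^{-2i\eta_j}\ne0$, so the equation has a solution.

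\textit{Case 2: both $M_j(E_0)$ are $\pm I$.} Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $G_j$ be the Gram matrix in $L^2(0,1)$ of the solutions of $-u''+g_ju=E_0u$ with initial data $(1,0)^t$ and $(0,1)^t$. It is positive definite, and \eqref{voc} gives $M_j(E_0+\delta)=\pm(I+\delta JG_j)+O(\delta^2)$. Take $Q_0=\E\,G_j$ and $S=0$. The coefficient of $\delta$ on the left of \eqref{form} is $Q_0(J^t+J)Q_0=0$.

Now let $z=E_0+\delta-i/T$ with $\delta^2\le1/T$ and $T$ large. Then $M_j(z)=M_j(E_0+\delta)+O(1/T)$ and $\frac12Q_0\le Q_\delta\le2Q_0$. Hence \eqref{form} implies
$$
\E\left[M_j(z)^*Q_\delta M_j(z)\right]\le(1+C_1/T)\,Q_\delta
$$
with $C_1$ independent of $\delta$ and $T$. By independence, for integers $0\le n\le2T$,
$$
\E\left[M_\omega(n,0,z)^*Q_\delta M_\omega(n,0,z)\right]\le(1+C_1/T)^nQ_\delta\le e^{2C_1}Q_\delta .
$$
Taking traces proves the claim for $x=n$. The matrix $M_\omega(-n,0,z)$ has determinant one, so it has the same norm as its inverse, which is distributed like $M_\omega(n,0,z)$. This covers $x=-n$. Transfer matrices over distances at most one are uniformly bounded, which covers all other $x$.
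\end{proof}

\begin{proof}[Proof of Theorem~\ref{bernoulli}]
Set
$$
Y_T:=\int_{I_T}\int_{-2T}^{2T}\|M_\omega(x,0,E-i/T)\|^2\,dx\,dE .
$$
Lemma~\ref{second} gives $\E\,Y_T\le8C_0T^{1/2}$ for large $T$, so $\sum_{m\ge1}m^{-2}2^{-m/2}Y_{2^m}$ is almost surely finite. Fix an $\omega$ for which it is. Then $Y_T=O(T^{1/2}(\log T)^2)$ along $T=2^m$.

Given $f$, choose $\xi$ with $\kappa:=\frac12|\langle u_{E_0},f\rangle|>0$. For large $T$, Lemma~\ref{cutoff} with $L=T$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{random}
M_f(T,p)\ge c\,\kappa^2T^{p+1}\int_{I_T}\frac{dE}{D_T(E-i/T)}
\ge c\,\kappa^2T^{p+1}\frac{|I_T|^2}{Y_T}=\frac{4c\,\kappa^2T^p}{Y_T}.
\end{equation}
This is the assertion for $T=2^m$. It extends to all large $T$ because $TM_f(T,p)$ is non-decreasing in $T$.
\end{proof}

\section{Further remarks}\label{s4}

\subsection{Orthogonal Initial States}

It is asked in \cite[Section~7.2]{DLS} whether a lower bound survives when the entire function $F(z):=\langle u_z,f\rangle$ has a zero of finite order at $E_0$. Since $F$ appears explicitly in Lemma~\ref{cutoff}, the answer can be read off. For a particular discrete model, Nakano and Xia \cite{NX} recently showed that vanishing orders of this kind determine the transport exponents exactly.

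\begin{prop}\label{order}
Let $f\in L^2(\Lambda)$ be non-zero with compact support. Then $F\not\equiv0$ on the half line, and $F\not\equiv0$ for some $\xi$ on the whole line. Let $k\ge0$ be the order of vanishing of such an $F$ at $E_0$. If \eqref{hyp} holds, then for each $p>0$ there is $\widetilde C>0$ such that
$$
M_f(T,p)\ge\widetilde C\,|B(T)|^{2k+1}\,T^{\frac{p-3\alpha}{1+\alpha}}\quad\text{for all large }T,
$$
and hence $\beta_f^-(p)\ge\frac{p-1-4\alpha}{1+\alpha}-2k$. For the Bernoulli-Anderson model with critical energy $E_0$, almost surely $\beta_f^-(p)\ge p-k-1/2$ for all such $f$.
\end{prop}

\begin{proof}
Let $\Lambda_L$ contain the support of $f$. The Dirichlet eigenfunctions of $\tau$ on $\Lambda_L$ are complete in $L^2(\Lambda_L)$, so one of them is not orthogonal to $f$. This proves the first claim, which is also noted in \cite{DLS}.

There is $a>0$ with $|F(z)|\ge a|z-E_0|^k\ge a|\operatorname{Re}z-E_0|^k$ for $z$ near $E_0$. In the proof of Theorems~\ref{mainhl} and~\ref{mainwl}, integrate only over those $E\in B(T)$ with $|E-E_0|\ge|B(T)|/4$. They have measure at least $|B(T)|/2$, and $\kappa$ is replaced by $a(|B(T)|/4)^k$. In \eqref{random}, integrate only over the half of $I_T$ where $|E-E_0|\ge T^{-1/2}/2$. Then $\kappa$ is replaced by $a2^{-k}T^{-k/2}$.
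\end{proof}

We make no claim that these exponents are optimal. For discrete random polymer models and a state supported at one site, upper bounds matching $p-1/2$ were proved under non-degeneracy assumptions in \cite{JSB}.

\subsection{Discrete Operators}

For $[H\varphi](n)=\varphi(n+1)+\varphi(n-1)+V(n)\varphi(n)$, the function $g=(H-z)(\chi u_z)$ in the proof of Lemma~\ref{cutoff} becomes
$$
g(n)=\bigl(\chi(n+1)-\chi(n)\bigr)u_z(n+1)+\bigl(\chi(n-1)-\chi(n)\bigr)u_z(n-1).
$$
Its coefficients are $O(1/L)$ and vanish unless $L-1<|n|<2L+1$. Up to this shift by one site, these are the only properties of $g$ that were used. With sums in place of integrals, the argument of Section~\ref{s2} therefore applies to finitely supported states as well, which is the setting of \cite[Section~7.1]{DLS}.

\end{document}
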